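\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\bar S}
\newcommand{\bU}{\bar\Upsilon}
\newcommand{\bF}{\bar{\mathfrak F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Latent periods and endemic oscillations]{Latent periods and endemic oscillations in epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
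We study whether a latent period can destabilize the endemic state of an epidemic in a closed population. The model is the Volterra system which arises as the large population limit of an epidemic with random infectivity functions. For the homogeneously mixing SEIS model, we prove global convergence to the endemic equilibrium for every law of the latent period, provided that the infectious period is new better than used in expectation. Some restriction is necessary: whenever the variance of the infectious period exceeds its squared mean, a suitable fixed latent period produces periodic solutions, although there is no immunity. This threshold is exact for the linearized equation. It is also exact for global convergence among infectious periods with a monotone hazard rate. We further prove global convergence for the SEIRS model with an arbitrary latent period and exponential infectious and immune periods. Finally, in the spatial SEIS model on the circle, any asymmetry of the contact kernel produces rotating waves for a suitable latent period and transmission rate.
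\end{abstract}

\maketitle

\section{Introduction}

When individuals can be infected repeatedly, an epidemic with basic reproduction number $R_0>1$ has an endemic equilibrium. Whether solutions approach it depends on the laws of the times spent in the various stages. Two situations are classical. In the SIS model with constant infectivity, studied by Cooke and Yorke \cite{CY}, there are no sustained oscillations; see \cite{Londen} for the underlying scalar Volterra equation and \cite{NR} for a fixed infectious period. For exponential periods this remains true in heterogeneous populations \cite{LY,DDZ}. In contrast, Hethcote, Stech and van den Driessche \cite{HSDa} showed that an immune period of fixed length can produce periodic solutions.

The role of a latent period is less well understood. In 1981 the same authors \cite{HSDb} wrote the SEIS model with general latent and infectious periods as a Volterra system. They found no oscillation in any of the cases that they could analyse; see also the survey \cite{HL}. Global stability is known when the infectious period is exponential, see for instance \cite{Kor,Bame}. To our knowledge, two questions have remained open. Can a latent period make a disease without immunity oscillate? For the usual non-exponential infectious periods, such as fixed or Erlang ones, does the endemic state attract all solutions, whatever the latent period? The second question also arises for the SEIRS model, where the Markovian case with births and deaths was treated in \cite{LMD,ChY}. More recently, Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} conjectured that their general model with reinfection converges to its endemic equilibrium under appropriate assumptions, which they left to be found.

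In this paper we use the description of an epidemic given by Pang and Pardoux \cite{PP}. Each infection carries a random infectivity function, and locations interact through a kernel. In the limit, the susceptible density and the force of infection solve a closed Volterra system, in which the stages of the disease appear only through a mean infectivity and the law of one duration. We never resolve the infection into compartments. Instead we compare two distribution functions read from that system: that of the \emph{generation time}, and that of the \emph{time of return to susceptibility}.

We first prove global convergence in a homogeneously mixing population under either of two relations between these laws (Theorem \ref{thm-conv}). The first covers the SEIS model with an arbitrary latent period and an infectious period which is new better than used in expectation (NBUE). This class contains fixed periods and all gamma and Weibull laws with shape at least one. The second covers the SEIRS model with an arbitrary latent period, exponential infectious and immune periods, and any waning rate. We then show that the SEIS model does oscillate, for a suitable latent period and transmission rate, as soon as the coefficient of variation of the infectious period exceeds one, or the spatial kernel is asymmetric (Theorem \ref{thm-per}). Under homogeneous mixing the value one is the exact threshold for linear stability (Proposition \ref{prop-lin}). Remark \ref{rem-open} lists what remains undecided.

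The main new ingredient is a lower bound on the susceptible fraction in terms of the past incidence (Lemma \ref{lem-X}). It yields a minimum principle for the incidence under the first relation, and a Lyapunov functional under the second. The idea of seeking a minimum principle comes from nonlocal traffic models with a monotone kernel \cite{BG}. The integral term in our functional is of the type used in \cite{MMW}. The passage to solutions on the whole line is standard for Volterra equations \cite{GLS}, and the periodic solutions are built by the usual functional-analytic proof of Hopf bifurcation \cite{CR}.

\subsection{Organization of the paper}
Section \ref{sec-model} contains the model and the main results. Section \ref{sec-lin} treats the linearized equation. After some preliminaries in Section \ref{sec-prelim}, we prove Theorem \ref{thm-conv} in Section \ref{sec-conv} and Theorem \ref{thm-per} in Section \ref{sec-per}.

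\subsection{Notation}
We write $\T=\R/\Z$, and $\star$ for convolution on $\T$. For a distribution function $K$ on $[0,\infty)$, let $K^c=1-K$. For $h\in L^1(\R_+)$ and a bounded function $y$ on $\R$, let
\[
h*y(t)=\int_0^\infty h(r)y(t-r)\,dr,\qquad dK*y(t)=\int_{[0,\infty)}y(t-r)\,K(dr).
\]
If $K$ has finite mean and $y$ is bounded and continuous, then $K^c*y(t)=\int K(dr)\int_{t-r}^ty$. Hence $K^c*y$ is $C^1$ and
\begin{equation}\label{eq-der}
\frac{d}{dt}(K^c*y)=y-dK*y .
\end{equation}

\section{Model and Main Results}\label{sec-model}

\subsection{Model Description}
Individuals are spread over $\T$ with unit density and do not move. At each infection an independent copy of a pair $(\lambda,\zeta)$ is drawn. The individual has infectivity $\lambda(t)$ at infection age $t$, and becomes susceptible again at age $\zeta$. We assume that $\lambda$ is c\`adl\`ag, that $0\le\lambda(t)\le\lambda^*\mathbf 1_{t<\zeta}$ for a constant $\lambda^*$, and that $\E\zeta<\infty$. Define
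\[
F(t)=\P(\zeta\le t),\quad \bar\lambda(t)=\E\lambda(t),\quad R_0=\int_0^\infty\bar\lambda(t)dt,\quad g=\frac{\bar\lambda}{R_0},\quad G(t)=\int_0^tg(r)dr .
\]
Thus $G$ is the law of the generation time. We assume throughout that $R_0>1$. Contacts are described by a probability density $\beta$ on $\T$.

The susceptible fraction $\bS$, the force of infection $\bF$ and the incidence $\bU$ satisfy
\begin{equation}\label{eq-sp}
\begin{aligned}
\bS(t,x)&=1-I_0(t,x)-\int_0^tF^c(t-r)\bU(r,x)\,dr,\\
\bF(t,x)&=\bF_0(t,x)+\int_0^t\bar\lambda(t-r)\bU(r,x)\,dr,\qquad
\bU(t,\cdot)=\bS(t,\cdot)\,\big(\beta\star\bF(t,\cdot)\big).
\end{aligned}
\end{equation}
Here $I_0(t,x)$ is the fraction of individuals who were infected before time $0$ and have not returned to susceptibility by time $t$, and $\bF_0$ is their infectivity. This is the variant with reinfection of the limit in \cite{PP}. Solutions which do not depend on $x$, as well as spatial averages when $\beta\equiv1$, solve the homogeneous system
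\begin{equation}\label{eq-hom}
\bS(t)=1-I_0(t)-\int_0^tF^c(t-r)\bU(r)dr,\quad
\bF(t)=\bF_0(t)+\int_0^t\bar\lambda(t-r)\bU(r)dr,\quad \bU=\bS\,\bF .
\end{equation}
For the corresponding law of large numbers, and for existence and uniqueness, see \cite{FPPZ}. Our results concern the limiting equations only. By a solution we mean a nonnegative, measurable, locally bounded one.

\begin{assumption}\label{AS-init}
The function $I_0$ is right-continuous and nonincreasing, with $I_0(0)<1$ and $I_0(t)\to0$ as $t\to\infty$. Moreover $0\le\bF_0\le\lambda^*I_0$, and $\bF_0$ is not a.e.\ zero.
\end{assumption}

Since $\bar\lambda\le\lambda^*F^c$, every solution of \eqref{eq-hom} then satisfies $\bS\le1$ and $\bF\le\lambda^*$. The endemic equilibrium is
\[
(\bS,\bF,\bU)=\Big(\frac1{R_0},\,k,\,\frac k{R_0}\Big),\qquad k=\frac{R_0-1}{\E\zeta}.
\]

It is convenient to put $y=R_0\bU$ and $s=R_0\bS$, and to let time run over $\R$. The equations become
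\begin{equation}\label{eq-ent}
y=s\Lambda,\qquad s=R_0-F^c*y,\qquad \Lambda=\beta\star(g*y),
\end{equation}
with equilibrium $y=\Lambda=k$, $s=1$. A bounded continuous solution of \eqref{eq-ent} with $y,s\ge0$ gives a solution of \eqref{eq-sp}, once the contributions of negative times are collected in $I_0$ and $\bF_0$. If it is independent of $x$ and $y,s>0$, then Assumption \ref{AS-init} holds.

In the classical examples $\lambda=\lambda^*\mathbf 1_{[\xi,\xi+\eta)}$, where the latent period $\xi$ and the infectious period $\eta$ are independent with finite means. The \emph{SEIS model} has $\zeta=\xi+\eta$. The \emph{SEIRS model} has $\zeta=\xi+\eta+\chi$, with an independent immune period $\chi$. In both cases $G$ is the law of $\xi+\eta_e$, where $\eta_e$ is independent of $\xi$ and has density $\P(\eta>t)/\E\eta$. The variable $\eta$ is called NBUE if
\begin{equation}\label{eq-nbue}
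\int_t^\infty\P(\eta>r)\,dr\le\E\eta\;\P(\eta>t),\qquad t\ge0,
\end{equation}
that is, if $\eta_e$ is stochastically smaller than $\eta$. Every law with a nondecreasing hazard rate is NBUE, and a nonincreasing hazard rate gives the reverse inequality \cite{BP}. Constants are NBUE too.

\subsection{Main Results}
Each of the next two assumptions says, in a particular way, that an individual tends to transmit before it returns to susceptibility.

\begin{assumption}\label{AS-A}
There exists $b>0$ such that $L:=F+bg$ is nondecreasing and $F\le G\le L$.
\end{assumption}

\begin{assumption}\label{AS-B}
There exists $\delta>0$ such that $F$ is the convolution of $G$ with the exponential law of rate $\delta$.
\end{assumption}

Since $g\le\lambda^*F^c/R_0$, the function $L$ in Assumption \ref{AS-A} is a distribution function. Neither assumption involves the size of $R_0$. Both are preserved when an independent latent period is inserted at the start of the infection, because $F$, $G$ and $L$ are then all convolved with its law.

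\begin{theorem}\label{thm-conv}
Under Assumption \ref{AS-init} and either Assumption \ref{AS-A} or Assumption \ref{AS-B}, every solution of \eqref{eq-hom} satisfies
\[
\big(\bS(t),\bF(t),\bU(t)\big)\to\Big(\frac1{R_0},\,k,\,\frac k{R_0}\Big)\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{coro}\label{cor-ex}
The conclusion of Theorem \ref{thm-conv} holds, for every law of the latent period and every $R_0>1$,
\begin{itemize}
\item[(i)] in the SEIS model with an NBUE infectious period;
\item[(ii)] in the SEIRS model with exponential infectious and immune periods.
\end{itemize}
\end{coro}

\begin{proof}
In (i) take $b=\E\eta$. Then $L$ is the distribution function of $\xi$, and $F\le G\le L$ says that $\xi\le\xi+\eta_e\le\xi+\eta$ in the stochastic order. In (ii), $\eta_e$ has the law of $\eta$, so Assumption \ref{AS-B} holds with $\delta=1/\E\chi$.
\end{proof}

\begin{remark}
Assumption \ref{AS-A} allows the infectivity to vary during the infectious period. For example, let $\zeta=T$ be fixed and let $\bar\lambda$ be positive, nondecreasing and log-concave on $[0,T)$. Then $G/g$ is nondecreasing on $[0,T)$, and the assumption holds with $b=1/g(T-)$. An arbitrary independent latent period may be added.
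\end{remark}

\begin{theorem}\label{thm-per}
Consider the SEIS model with a given law of $\eta$ and a given kernel $\beta$. Suppose that
\begin{itemize}
\item[(a)] $2(\E\eta)^2<\E\eta^2\le\infty$, or
\item[(b)] $\beta$ is not a.e.\ equal to an even function.
\end{itemize}
Then there exist a constant latent period $a>0$ and a value of $\lambda^*$ with $R_0>1$ for which \eqref{eq-ent} has a solution with $y,s>0$ of the form
\[
y(t,x)=Y(\omega t+2\pi\ell x),
\]
where $\omega>0$, $\ell\in\Z$, and $Y$ is continuous, $2\pi$-periodic and nonconstant. In case (a) one can take $\ell=0$, which gives a periodic solution of \eqref{eq-hom}. In case (b) one can take $\ell\ne0$, which gives a rotating wave.
\end{theorem}

\begin{coro}\label{cor-dich}
Consider the homogeneous SEIS model, and suppose that $\eta$ has a monotone hazard rate. The conclusion of Theorem \ref{thm-conv} holds for all latent periods, all $R_0>1$ and all initial conditions satisfying Assumption \ref{AS-init} if and only if the hazard rate is nondecreasing. For gamma and Weibull laws, this means that the shape parameter is at least one.
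\end{coro}

\begin{proof}
A nondecreasing hazard rate is covered by Corollary \ref{cor-ex}. If the hazard rate is nonincreasing, integrate the reverse of \eqref{eq-nbue} over $t$ to get $\E\eta^2\ge2(\E\eta)^2$. Equality forces equality in \eqref{eq-nbue}, that is, an exponential law. In all other cases Theorem \ref{thm-per}(a) applies.
\end{proof}

\begin{remark}\label{rem-open}
We do not decide global convergence in the SEIS model for the laws with $\E\eta^2\le2(\E\eta)^2$ which are not NBUE, except when Theorem \ref{thm-conv} applies directly. For these laws, and for nonconstant positive definite kernels, we prove only linear stability. We do not study the stability of the periodic solutions, and the model has no births or deaths.
\end{remark}

\section{The Linearized Model}\label{sec-lin}

In this section and in Section \ref{sec-per} we consider the SEIS model, with the time unit chosen so that $\E\eta=1$. For $\re z\ge0$ and $\ell\in\Z$, let
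\[
\hat\xi(z)=\E e^{-z\xi},\qquad\hat\eta(z)=\E e^{-z\eta},\qquad\mu_\ell=\int_\T\beta(x)e^{-2\pi i\ell x}dx .
\]
The Laplace transforms of $g$ and $F^c$ are $\hat\xi(1-\hat\eta)/z$ and $(1-\hat\xi\hat\eta)/z$. The linearization of \eqref{eq-ent} at $y=k$ is $v=\beta\star(g*v)-kF^c*v$. It has the solution $e^{zt+2\pi i\ell x}$ exactly when $\Delta_\ell(z)=0$, where $\Delta_\ell(0)=1-\mu_\ell+k\E\zeta$ and, for $z\ne0$,
\begin{equation}\label{eq-char}
\Delta_\ell(z)=\frac{z+k}z\Big(1-\hat\xi(z)H(\mu_\ell,z,k)\Big),\qquad
H(\mu,z,k)=\frac{\mu(1-\hat\eta(z))+k\hat\eta(z)}{z+k}.
\end{equation}
For real $\omega$, put $\phi=\hat\eta(i\omega)$ and $\psi=1-\phi$, so that $|\psi|\le|\omega|$. Define
\begin{equation}\label{eq-q}
q(\mu,\omega,k)=(\omega^2+k^2)\big(|H(\mu,i\omega,k)|^2-1\big)=|\mu\psi+k\phi|^2-\omega^2-k^2 .
\end{equation}
Since $\psi+k\phi=k+(1-k)\psi$, we have
\begin{equation}\label{eq-q1}
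q(1,\omega,k)=(1-k)^2|\psi|^2+2k(1-k)\re\psi-\omega^2 .
\end{equation}

\begin{prop}\label{prop-lin}
\begin{itemize}
\item[(i)] Suppose that $\E\eta^2\le2$ and that $\mu_\ell\in[0,1]$ for all $\ell$. Then, for every law of $\xi$ and every $R_0>1$, no $\Delta_\ell$ has a zero with $\re z\ge0$.
\item[(ii)] Suppose that $2<\E\eta^2<\infty$, and fix any $R_0>1$. If $\xi=a$ is a sufficiently large constant, then $\Delta_0$ has a zero with $\re z>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\omega\ne0$. We have $\re\psi\le\omega^2\E\eta^2/2\le\omega^2$. For $k\le1$, \eqref{eq-q1} therefore gives $q(1,\omega,k)\le-k^2\omega^2<0$. For $k>1$ we have $|\psi+k\phi|=|1+(k-1)\phi|\le k$, so again $q(1,\omega,k)<0$. Also $q(0,\omega,k)<0$, and $q$ is convex in $\mu$. Hence $|H(\mu,i\omega,k)|<1$ for $\mu\in[0,1]$.

The function $H(\mu,\cdot,k)$ is holomorphic in the right half-plane and continuous on its closure. It equals $1$ at $0$ and vanishes at infinity. By the maximum modulus principle, $|H|<1$ for $\re z\ge0$, $z\ne0$. As $|\hat\xi|\le1$ and $\Delta_\ell(0)>0$, the claim follows.

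(ii) Put $\rho=R_0-1$, so that $k=\rho/(a+1)$. We have
\[
H(1,z,k)-1=\frac{(1-k)(1-\hat\eta(z))-z}{z+k},\qquad 1-\hat\eta(z)=z-\tfrac12\E\eta^2\,z^2+o(|z|^2).
\]
Let $\mathcal D_a=\{Z:\re Z\ge0,\ |Z-2\pi i|\le a^{-1/2}\}$. Uniformly on $\mathcal D_a$, as $a\to\infty$,
\[
a\log H(1,Z/a,k)\to h:=\frac{2\pi^2\E\eta^2-2\pi i\rho}{\rho+2\pi i},\qquad
\re h=\frac{2\pi^2\rho(\E\eta^2-2)}{\rho^2+4\pi^2}>0 .
\]
For large $a$, the continuous map $Z\mapsto2\pi i+\log H(1,Z/a,k)$ thus sends $\mathcal D_a$ into $\mathcal D_a\cap\{\re Z>0\}$. By Brouwer's theorem it has a fixed point $Z$. Then $z=Z/a$ satisfies $e^{-az}H(1,z,k)=1$.
\end{proof}

When $\E\eta^2=\infty$, the proof of Theorem \ref{thm-per} produces a purely imaginary zero of $\Delta_0$. So the homogeneous SEIS model is linearly stable for all latent periods and all $R_0>1$ if and only if $\operatorname{Var}\eta\le(\E\eta)^2$.

\section{Some technical preliminaries}\label{sec-prelim}

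In this section and the next, $(\bS,\bF,\bU)$ solves \eqref{eq-hom} under Assumption \ref{AS-init}. An \emph{entire solution} is a bounded continuous solution of \eqref{eq-ent} which does not depend on $x$ and has $y,s\ge0$. We write $p=dF*y$ for the flux of individuals returning to susceptibility. By \eqref{eq-der},
\begin{equation}\label{eq-s}
\dot s=p-y=p-\Lambda s .
\end{equation}
Since $g$ is right-continuous, it is positive on some interval $J=(a_0,a_1)$ with $0<a_0<a_1$. The union of the intervals $nJ=(na_0,na_1)$, $n\ge1$, contains a half-line.

\begin{lemma}\label{lem-zero}
Let $w\ge0$ be bounded and continuous on $(-\infty,t_0]$, with $w(t_0)=0$. Suppose that $g*w(t)=0$ at every zero $t\le t_0$ of $w$. Then $w$ vanishes on some half-line $(-\infty,t_1]$.
\end{lemma}

\begin{proof}
If $w(t)=0$, then $w=0$ on $t-J$. By induction, $w=0$ on $t_0-nJ$ for all $n\ge1$.
\end{proof}

\begin{lemma}\label{lem-lim}
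\begin{itemize}
\item[(i)] Every sequence $t_n\to\infty$ has a subsequence along which $(R_0\bU,R_0\bS,\bF)(t_n+\cdot)$ converges locally uniformly to an entire solution $(y,s,\Lambda)$. Likewise, every sequence of translates of an entire solution has a subsequence which converges locally uniformly to an entire solution.
\item[(ii)] If an entire solution $y$ vanishes at one point, then $y\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The convolution of an integrable function with a bounded one is bounded and uniformly continuous. Also $I_0$ and $\bF_0$ tend to $0$. Both claims follow from the Arzel\`a--Ascoli theorem and dominated convergence.

(ii) By \eqref{eq-s}, $s(t)\exp(\int_0^t\Lambda)$ is nondecreasing. If $s(t)=0$, then $s$ and $y$ vanish on $(-\infty,t]$, which gives $s(t)=R_0$, a contradiction. So $s>0$, and $g*y$ vanishes at every zero of $y$. By Lemma \ref{lem-zero}, $y=0$ on some $(-\infty,t_1]$. For $t\ge t_1$ we have $y(t)\le\lambda^*\int_{t_1}^ty$, and Gronwall's lemma gives $y\equiv0$.
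\end{proof}

\begin{lemma}\label{lem-pers}
We have $\liminf_{t\to\infty}\bU(t)>0$.
\end{lemma}

\begin{proof}
The function
\[
\bS(t)+\int_0^t\bU(r)dr=1-I_0(t)+\int_0^tF(t-r)\bU(r)dr
\]
is nondecreasing, and $\bU\le\lambda^*\bS$. Hence $\bS(t)\ge\bS(0)e^{-\lambda^*t}>0$, and $\bU\ge\bS\bF_0$ is not a.e.\ zero. The continuous function $h(t)=\int_0^t\bar\lambda(t-r)\bU(r)dr$ is therefore positive somewhere. Since $\bU\ge\bS h$, the inequality $h(t)>0$ implies $h>0$ on $t+J$. Thus $h>0$ on some $[t_0,\infty)$, and $m_n:=\inf_{[t_0,n]}\bU>0$ for all $n>t_0$.

Suppose that $\liminf\bU=0$, so that $m_n\to0$. Choose $t_n\in[t_0,n]$ with $\bU(t_n)\le(1+1/n)m_n$. Then $\bU(t_n)\to0$ and $t_n\to\infty$. Moreover
\[
(1+1/n)\,m_n\ge\bU(t_n)\ge\bS(t_n)\,m_n\int_0^{t_n-t_0}\bar\lambda(r)dr ,
\]
so $\limsup\bS(t_n)\le1/R_0<1$. On the other hand, an entire solution obtained along a subsequence of $(t_n)$ has $y(0)=0$. By Lemma \ref{lem-lim} it is $y\equiv0$, $s\equiv R_0$, so $\bS(t_n)\to1$ along that subsequence. This is a contradiction.
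\end{proof}

\section{Proof of the Convergence to the Endemic Equilibrium}\label{sec-conv}

The plan is to identify the entire solutions with positive infimum which arise in Lemma \ref{lem-lim}. Both Assumption \ref{AS-A} and Assumption \ref{AS-B} imply $F\le G$. In particular $G$ has finite mean, and $G-F=F^c-G^c$ is nonnegative and integrable. The next lemma uses nothing more.

\begin{lemma}\label{lem-X}
Suppose that $F\le G$, and let $y$ be an entire solution with $m:=\inf y>0$. Define
\[
U=(G-F)*y,\qquad u_0=m\int_0^\infty(G-F)(r)\,dr,\qquad X=\log s+U .
\]
Then $X$ is bounded,
\begin{equation}\label{eq-X}
\dot X=p\Big(\frac1s-1\Big),
\end{equation}
and $X\ge u_0$. If $X(t)=u_0$ for some $t$, then $s=1$ on $(-\infty,t]$.
\end{lemma}

\begin{proof}
We have $m/\sup y\le s\le R_0$, so $X$ is bounded. By \eqref{eq-der}, $\dot U=(y-p)-(y-\Lambda)=\Lambda-p$. By \eqref{eq-s}, the derivative of $\log s$ is $p/s-\Lambda$. Adding these gives \eqref{eq-X}.

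Since $1/s-1\ge-\log s=U-X$ and $U\ge u_0$, we get $\dot X\ge-p(X-u_0)$. Thus
\[
t\mapsto(X(t)-u_0)\exp\Big(\int_0^tp\Big)
\]
is nondecreasing. It tends to $0$ as $t\to-\infty$, because $p\ge m$. Hence it is nonnegative, and if it vanishes at $t$, it vanishes on $(-\infty,t]$. In that case \eqref{eq-X} gives $s=1$ on $(-\infty,t]$.
\end{proof}

We now prove the minimum principle. At a minimum of $y$ there are two regimes. When the force of infection is large, the differential equation for $y$ has nonnegative coefficients. When it is small, Lemma \ref{lem-X} applies. The point is that the two regimes together cover all cases.

\begin{prop}\label{prop-min}
Under Assumption \ref{AS-A}, if an entire solution $y$ attains its infimum $m$ and $m>0$, then $m=k$.
\end{prop}

\begin{proof}
Let $w=y-m\ge0$. It suffices to show that $w$ vanishes on a half-line $(-\infty,t_1]$. Indeed, on that half-line $\Lambda=m$ and $s=1$, so $1=R_0-m\E\zeta$.

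\emph{Step 1. If $w(t)=0$ and $b\Lambda(t)\le s(t)$, then $w$ vanishes on a half-line.}
Since $G-F\le L-F=bg$,
\begin{equation}\label{eq-U}
0\le U-u_0=(G-F)*w\le b\,g*w=b(\Lambda-m).
\end{equation}
Together with $X\ge u_0$, this gives $s\ge e^{-b(\Lambda-m)}$ on $\R$. At time $t$ we have $\Lambda\ge m$ and $s=m/\Lambda\le1$, so that $m\le\Lambda\le1/b$. Moreover
\[
me^{-bm}=s\Lambda e^{-bm}\ge\Lambda e^{-b\Lambda}.
\]
The function $r\mapsto re^{-br}$ is strictly increasing on $[0,1/b]$. Hence $\Lambda(t)=m$ and $s(t)=1$. By \eqref{eq-U}, $U(t)=u_0$, and so $X(t)=u_0$. Lemma \ref{lem-X} shows that $s=1$ on $(-\infty,t]$. There $w=g*w$, and Lemma \ref{lem-zero} applies.

\emph{Step 2. If $w(t)=0$ and $b\Lambda(t)>s(t)$, then $w$ vanishes on a left neighbourhood of $t$.}
Since $bg=F^c-L^c$, \eqref{eq-der} gives $b\dot\Lambda=dL*y-p$. Differentiating $y=s\Lambda$ and using \eqref{eq-s}, we get
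\[
\dot y=\Lambda(p-y)+\frac sb(dL*y-p).
\]
Both $dF$ and $dL$ are probability measures, so the constant $m$ cancels and
\[
\dot w+\Lambda w=\frac sb\,dL*w+\Big(\Lambda-\frac sb\Big)\,dF*w .
\]
The right side is nonnegative near $t$. Thus $r\mapsto w(r)\exp(\int_0^r\Lambda)$ is nondecreasing near $t$. It is nonnegative and vanishes at $t$, which proves the claim.

\emph{Step 3.} Let $t_0$ be a zero of $w$, and let $t_*=\inf\{t\le t_0:w=0\text{ on }[t,t_0]\}$. If $t_*=-\infty$, we are done. Otherwise $w(t_*)=0$, and Step 2 shows that $b\Lambda(t_*)\le s(t_*)$. We conclude by Step 1.
\end{proof}

\begin{prop}\label{prop-lyap}
Under Assumption \ref{AS-B}, the only entire solution with $\inf y>0$ is $y\equiv k$.
\end{prop}

\begin{proof}
Here $F$ has density $\delta(G-F)$. Hence $p=\delta U$, and $X\ge u_0=m/\delta>0$. The function
\[
V=-G^c*\log y-\delta^{-1}\log X
\]
is therefore well defined and bounded. By \eqref{eq-der}, \eqref{eq-X} and $y=s\Lambda$,
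\[
\dot V=-\log s-\log\Lambda+g*\log y+\frac UX\Big(1-\frac1s\Big).
\]
If $s\ge1$ then $U\le X$, and if $s<1$ then $U>X>0$. In both cases the last term is at most $1-1/s$. Consequently $\dot V\le-D$, where
\[
D=\Big(\log s-1+\frac1s\Big)+\big(\log(g*y)-g*\log y\big).
\]
Both brackets are nonnegative, the second by Jensen's inequality. If $D\equiv0$, then $s\equiv1$ and $y$ is constant on every interval $t-J$. In that case $y$ is constant, and so $y\equiv k$.

Since $V$ is bounded, $\int_\R D<\infty$. Every limit of translates $y(t_n+\cdot)$ with $|t_n|\to\infty$ is thus an entire solution which is bounded below by $m$ and has $D\equiv0$. By Lemma \ref{lem-lim}(i), it follows that $y(t)\to k$ as $t\to\pm\infty$. The nonincreasing function $V$ then has the same limit at both ends, so it is constant. Hence $D\equiv0$ and $y\equiv k$.
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{thm-conv}.}
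Let $m=R_0\liminf\bU$ and $M=R_0\limsup\bU$. By Lemma \ref{lem-pers}, $m>0$. Lemma \ref{lem-lim} provides entire solutions $y_1,y_2$ with values in $[m,M]$, such that $y_1(0)=m$ and $y_2(0)=M$.

Under Assumption \ref{AS-B}, Proposition \ref{prop-lyap} gives $m=M=k$.

Under Assumption \ref{AS-A}, Proposition \ref{prop-min} applied to $y_1$ gives $m=k$. For $y_2$ we have $M=s_2(0)\Lambda_2(0)\le s_2(0)M$, and so
\[
1\le s_2(0)=1-F^c*(y_2-k)(0).
\]
Now $y_2-k$ is continuous and nonnegative, and $F^c>0$ near $0$. Hence $y_2(0)=k$, that is, $M=k$.

In both cases $\bU\to k/R_0$. The limits of $\bS$ and $\bF$ follow from \eqref{eq-hom} by dominated convergence. \qed

\section{Proof for the Existence of Periodic Solutions}\label{sec-per}

We return to the notation of Section \ref{sec-lin}. We regard the mean incidence $k$ and the phase $\theta=\omega a$ as unknowns, and recover $a$ and $R_0$ at the end.

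\begin{lemma}\label{lem-bif}
Suppose that $\omega>0$, $k_0>0$ and $\ell\in\Z$ satisfy
\begin{equation}\label{eq-hopf}
q(\mu_\ell,\omega,k_0)=0,\qquad\partial_kq(\mu_\ell,\omega,k_0)\ne0,\qquad q(\mu_{n\ell},n\omega,k_0)<0\quad\text{for all }n\ge2 .
\end{equation}
Then the conclusion of Theorem \ref{thm-per} holds with these values of $\omega$ and $\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the Banach algebra of real $2\pi$-periodic functions $u$ with Fourier coefficients $(u_n)$ and norm $\sum_n|u_n|$. Let $\mathcal W_j$ be the subspace on which $u_n=0$ for $|n|<j$. Define operators $\mathcal A_\theta$ and $\mathcal B_\theta$ on $\mathcal W_1$ by the respective Fourier multipliers
\[
\mu_{n\ell}\,e^{-in\theta}\,\frac{1-\hat\eta(in\omega)}{in\omega},\qquad\frac{1-e^{-in\theta}\hat\eta(in\omega)}{in\omega}.
\]
The $\theta$-derivatives of these multipliers are continuous and bounded uniformly in $n$. So the operators are Lipschitz in $\theta$ for the operator norm, and their $\theta$-derivatives are strongly continuous and uniformly bounded. It follows that $(\theta,u)\mapsto\mathcal A_\theta u$ and $(\theta,u)\mapsto\mathcal B_\theta u$ are $C^1$.

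Take $\xi=a=\theta/\omega$ and $y=k+\varepsilon u(\omega t+2\pi\ell x)$, with $u\in\mathcal W_1$. Then \eqref{eq-ent} gives
\[
\Lambda=k+\varepsilon\mathcal A_\theta u,\qquad s=\sigma-\varepsilon\mathcal B_\theta u,\qquad \sigma=R_0-k(a+1).
\]
Let $P=(\mathcal A_\theta u)(\mathcal B_\theta u)$, and let $P_0$ be its mean. For $\varepsilon\ne0$, separating the mean shows that $y=s\Lambda$ is equivalent to $\sigma=1+\varepsilon^2P_0/k$ together with
\begin{equation}\label{eq-Phi}
(1-\mathcal A_\theta+k\mathcal B_\theta)u+\varepsilon(P-P_0)-\varepsilon^2k^{-1}P_0\,\mathcal A_\theta u=0 .
\end{equation}
Put $u=\cos+h$ with $h\in\mathcal W_2$, and call the left side $\Phi(\varepsilon,k,\theta,h)$. This is a $C^1$ map into $\mathcal W_1$ on $\{k>0\}$. As in \eqref{eq-char}, the operator $1-\mathcal A_\theta+k\mathcal B_\theta$ has multiplier
\[
D_n(k,\theta)=\frac{in\omega+k}{in\omega}\big(1-e^{-in\theta}H_n(k)\big),\qquad H_n(k)=H(\mu_{n\ell},in\omega,k).
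\]

By \eqref{eq-q} and \eqref{eq-hopf}, $|H_1(k_0)|=1$. Choose $\theta_0>0$ with $e^{i\theta_0}=H_1(k_0)$. Then $\Phi(0,k_0,\theta_0,0)=0$. We claim that the derivative of $\Phi$ with respect to $(k,\theta,h)$ at this point is an isomorphism from $\R^2\times\mathcal W_2$ onto $\mathcal W_1$.

For $|n|\ge2$ we have $|H_n(k_0)|<1$, so $D_n\ne0$. Also $D_n\to1$ as $|n|\to\infty$. Hence the derivative in $h$ is an isomorphism of $\mathcal W_2$. The derivatives in $k$ and $\theta$ lie in the span of $\cos$ and $\sin$. At $(k_0,\theta_0)$, the function $1-e^{-i\theta}H_1(k)$ vanishes, and its partial derivatives in $\theta$ and $k$ are $i$ and $-H_1'(k_0)/H_1(k_0)$. The real part of the latter is $-\partial_k\log|H_1|$, which is nonzero by \eqref{eq-q} and \eqref{eq-hopf}. These two numbers are thus linearly independent over $\R$, and the claim follows.

By the implicit function theorem, for all small $\varepsilon$ equation \eqref{eq-Phi} has a solution $(k,\theta,h)$, which tends to $(k_0,\theta_0,0)$ as $\varepsilon\to0$. Fix a small $\varepsilon\ne0$, and set
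\[
a=\theta/\omega>0,\qquad\lambda^*=R_0=1+\varepsilon^2P_0/k+k(a+1)>1 .
\]
Then $y$ solves \eqref{eq-ent} and $y,s>0$. It is nonconstant, because its first Fourier coefficient is $\varepsilon/2$.
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{thm-per}.}
It remains to verify \eqref{eq-hopf}.

\emph{Case (a).} Take $\ell=0$, so that $\mu_{n\ell}=1$ for all $n$. Fix $v$ with $2<v<\E\eta^2$. By Fatou's lemma, there is $\omega_1\in(0,2)$ such that $2\re\psi\ge v\omega^2$ for $0<\omega\le\omega_1$. Also $|\psi|/\omega\to1$ as $\omega\downarrow0$. By \eqref{eq-q1}, for all small $k>0$,
\[
\liminf_{\omega\downarrow0}\omega^{-2}q(1,\omega,k)\ge k(v-2)-k^2(v-1)>0 .
\]
Next, $q(1,\omega,0)=|\psi|^2-\omega^2<0$ for $\omega>0$. By continuity, $q(1,\cdot,k)<0$ on $[\omega_1,2]$ for small $k$. For $\omega>2$ and $k\le1$ we have $q(1,\omega,k)\le4-\omega^2<0$.

Fix a small $k_0>0$ with $(1-2k_0)v>2$. By the above, $q(1,\cdot,k_0)$ has a largest zero $\omega\in(0,\omega_1)$ and is negative beyond it. This gives the first and third conditions in \eqref{eq-hopf}. The second holds because
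\[
\partial_kq(1,\omega,k_0)=-2(1-k_0)|\psi|^2+2(1-2k_0)\re\psi\ge\big((1-2k_0)v-2\big)\omega^2>0 .
\]

\emph{Case (b).} Since $\beta$ is a probability density, $|\mu_j|<1$ for $j\ne0$, and $\mu_j\to0$ as $|j|\to\infty$. So $\mu_*:=\sup_{j\ne0}|\mu_j|<1$. Put
\[
c(\mu)=\frac{-2\im\mu}{1-|\mu|^2},\qquad C=\frac2{1-\mu_*^2}.
\]
Some $\mu_j$ is not real, and $\mu_{-j}=\overline{\mu_j}$. Hence $c_*:=\max_{j\ne0}c(\mu_j)$ is attained at some $\ell\ne0$, and $0<c_*<C$.

Let $|\mu|\le\mu_*$. From \eqref{eq-q},
\begin{equation}\label{eq-large}
q(\mu,\omega,k)\le(\mu_*\omega+k)^2-\omega^2-k^2<0\qquad\text{for }\omega>Ck .
\end{equation}
Since $\psi=i\omega+o(\omega)$, we also have, as $k\to0$, uniformly in $|\mu|\le\mu_*$ and $0\le\nu\le2C$,
\begin{equation}\label{eq-small}
k^{-2}q(\mu,k\nu,k)\to|1+i\mu\nu|^2-\nu^2-1=(1-|\mu|^2)\,\nu\,(c(\mu)-\nu).
\end{equation}
For small $k_0$, \eqref{eq-small} gives a zero $\omega=k_0\nu$ of $q(\mu_\ell,\cdot,k_0)$ with $\frac34c_*<\nu<\frac54c_*$. For $n\ge2$ we have $n\nu\ge\frac32c_*$ and $c(\mu_{n\ell})\le c_*$. Thus, if $k_0$ is small enough, $q(\mu_{n\ell},n\omega,k_0)<0$ for all $n\ge2$: use \eqref{eq-small} when $n\nu\le C$, and \eqref{eq-large} otherwise.

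Finally, $q$ is a quadratic polynomial in $k$, with constant term $|\mu\psi|^2-\omega^2$ and leading coefficient $|\phi|^2-1$. At the zero just found, therefore,
\[
k_0\,\partial_kq=\omega^2-|\mu_\ell\psi|^2-k_0^2(1-|\phi|^2)\ge k_0^2\Big(\tfrac9{16}(1-\mu_*^2)c_*^2-(1-|\phi|^2)\Big).
\]
This is positive for small $k_0$, because $\phi\to1$. So \eqref{eq-hopf} holds. \qed

\begin{remark}
For an explicit example of case (a), let $\eta$ be zero with probability $1/2$, and exponential with mean $2$ otherwise. Then $q(1,\omega,k)$ has the sign of $k/2-3k^2/4-\omega^2$, and \eqref{eq-hopf} holds with $\ell=0$, $k_0=0.3$ and $\omega^2=0.0825$. The periodic solutions branch off at $a\approx20.5$ and $R_0\approx7.5$. In this example the latent period is long compared with the mean infectious period.
\end{remark}

\end{document}
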